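\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\op}{\mathrm{op}}

\title{Yang--Baxter solutions with abelian permutation group:\\
retractability without involutivity, and sharp bounds on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ced\'o, Jespers and Okni\'nski proved that a finite involutive square-free solution of the Yang--Baxter equation with abelian permutation group is a multipermutation solution. We determine which finite non-degenerate solutions with abelian permutation group are multipermutation solutions: the only obstructions are the Burau solutions over finite fields. In particular, involutivity is not needed in their theorem. We also find the exact least size of a square-free solution of level $m$ with abelian permutation group, with and without involutivity. Both sizes are doubly exponential in $m$. In contrast, when the group is unrestricted, the least size of an involutive square-free solution of level $m\ge4$ is $2m-2$. This answers a question of Gateva-Ivanova and Cameron.
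\end{abstract}

\section{Introduction}

A \emph{solution} $(X,r)$ is a non-empty set $X$ with a bijection
$r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that
$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all $\sigma_x,\tau_x$ are bijective. It is \emph{involutive} if $r^2=\mathrm{id}$, \emph{square-free} if $r(x,x)=(x,x)$ for all $x$, and \emph{trivial} if $r(x,y)=(y,x)$ for all $x,y$. Its \emph{permutation group} \cite{CJKVV} is
\[
\G(X,r)=\langle(\sigma_x,\tau_x^{-1}):x\in X\rangle\le\Sym(X)\times\Sym(X).
\]
For involutive solutions this is isomorphic to the usual group $\langle\sigma_x:x\in X\rangle$. It is abelian exactly when the $\sigma_x$ commute with each other and the $\tau_x$ commute with each other. The \emph{orbits} of $X$ are those of the subgroup of $\Sym(X)$ generated by all $\sigma_x$ and $\tau_x$. Each orbit is a subsolution.

Identifying $x$ and $x'$ when $\sigma_x=\sigma_{x'}$ and $\tau_x=\tau_{x'}$ gives a solution $\Ret X$, the \emph{retraction} \cite{ESS,CJKVV}. If $|\Ret^mX|=1$ for some $m$, then $X$ is a \emph{multipermutation solution}, and the least such $m$ is its \emph{level} $\mpl X$.

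\subsection*{Previous results}

Ced\'o, Jespers and Okni\'nski \cite{CJO10} proved that a finite involutive square-free solution with abelian permutation group is a multipermutation solution. Gateva-Ivanova and Cameron \cite{GIC} showed that its level is at most the number of orbits, also when $X$ is infinite with finitely many orbits. This is the best bound on the level that I know of. In \cite{CJO14}, Ced\'o, Jespers and Okni\'nski removed the square-free hypothesis from their theorem, keeping involutivity. They also showed that every level occurs for finite involutive square-free solutions with abelian group.

For non-involutive solutions, write $r^{-1}(x,y)=(\hat\sigma_x(y),\hat\tau_y(x))$. Castelli, Mazzotta and Stefanelli \cite{CMS} proved that a finite \emph{indecomposable} solution is a multipermutation solution if the $\sigma_x$ and $\hat\sigma_x$ together generate an abelian group. In general, the multipermutation property is equivalent to the structure skew brace being right nilpotent with nilpotent additive group \cite{CSV,CJKVV}.

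Let $N_m$ be the least size of an involutive square-free solution of level $m$, with no condition on the group. Gateva-Ivanova and Cameron asked how $N_m$ depends on $m$ \cite[Open Question 6.13]{GIC}. Their paper also records the conjecture that the level is at most logarithmic in the size. Vendramin \cite{Ve} found a solution of size $6$ and level $4$. Lebed and Vendramin \cite{LV} proved $N_{m+1}\le2N_m$, and Castelli, Catino and Pinto \cite{CCP} improved the resulting estimates. All upper bounds for $N_m$ that I know of are exponential in $m$.

\subsection*{New results}

For a field $F$ and $t\in F\setminus\{0,1\}$, the \emph{Burau solution} $(F,r_t)$ and its inverse are given by
\[
r_t(a,b)=(tb,\ a+(1-t)b),\qquad r_t^{-1}(a,b)=(b+(1-t^{-1})a,\ t^{-1}a).
\]
Both have abelian permutation group, and both are equal to their own retraction.

\begin{mainthm}\label{A}
Let $(X,r)$ be a finite solution with abelian permutation group. Then exactly one of the following holds.
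\begin{enumerate}
\item[(i)] $X$ is a multipermutation solution.
\item[(ii)] Some orbit of $X$ has a homomorphism onto $(F,r_t)$ or $(F,r_t^{-1})$, for a finite field $F$ and some $t\in F\setminus\{0,1\}$.
\end{enumerate}
\end{mainthm}

\begin{corollary}\label{cor}
A finite solution is a multipermutation solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\G(X,r)$ is abelian and $r^2(x,x)=(x,x)$ for all $x\in X$;
\item[(b)] the group $\langle\sigma_x,\hat\sigma_x:x\in X\rangle$ is abelian;
\item[(c)] the group $\langle\sigma_x,\tau_x:x\in X\rangle$ is abelian.
\end{enumerate}
\end{corollary}

The condition on $r^2$ in (a) holds for all involutive solutions and for all square-free solutions. So (a) contains the retractability theorems of \cite{CJO10,CJO14} and removes involutivity from the first. Part (b) removes indecomposability from the result of \cite{CMS}. The stronger conclusion of \cite[Theorem 2.5]{CJO10}, that two points \emph{of the same orbit} are identified, also extends; see Lemma~\ref{halve}.

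Our second theorem is the sharp quantitative form of the theorem of \cite{CJO10}.

\begin{mainthm}\label{B}
Consider square-free solutions with abelian permutation group.
\begin{enumerate}
\item[(i)] Such a solution, finite or not, with $d<\infty$ orbits is a multipermutation solution of level at most $d+1$. For every $d\ge2$ there is a finite one of level $d+1$.
\item[(ii)] For $m\ge3$, the least size of such a solution of level $m$ is
\[
A_m=(m-2)\,2^{2^{m-3}}+2^{m-2}+2 .
\]
\item[(iii)] For $m\ge3$, the least size of an involutive such solution of level $m$ is
\[
I_m=(m-1)\,2^{2^{m-2}-1}+2 .
\]
\end{enumerate}
In particular, if $2\le|X|<\infty$, then $\mpl X\le3+\log_2\log_2|X|$, and $\mpl X\le2+\log_2\log_2|X|$ in the involutive case.
\end{mainthm}

Our third theorem answers the question of Gateva-Ivanova and Cameron.

\begin{mainthm}\label{C}
Every finite multipermutation solution satisfies $\mpl X\le|X|/2+1$. For every $m\ge4$, equality holds for some involutive square-free solution of level $m$. Hence $N_m=2m-2$ for all $m\ge4$.
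\end{mainthm}

For $m=4,5,6$ we get $N_m=6,8,10$, whereas $A_m=14,58,1042$ and $I_m=26,514,163842$.

The proof of Theorem~\ref{C} uses only Lemma~\ref{halve} and Section~\ref{secC}.

\section{Preliminaries}

Let $\sim_j$ be the kernel of the map $X\to\Ret^jX$. Thus $\sim_0$ is equality, and
\begin{equation}\label{sim}
x\sim_{j+1}x'\iff \sigma_x(z)\sim_j\sigma_{x'}(z)\ \text{ and }\ \tau_x(z)\sim_j\tau_{x'}(z)\quad\text{for all }z\in X.
\end{equation}
We have $\mpl X\le j$ exactly when $\sim_j$ is the universal relation. By induction on $j$, subsolutions and homomorphic images of multipermutation solutions are multipermutation solutions.

\begin{lemma}\label{halve}
Let $X$ be a finite non-trivial multipermutation solution and let $\pi\colon X\to\Ret X$ be the quotient map. Then $\pi$ maps orbits onto orbits, and $|O|\ge2|\pi(O)|$ for at least one orbit $O$.
\end{lemma}

\begin{proof}
We have $\pi\sigma_x=\sigma_{\pi(x)}\pi$ and $\pi\tau_x=\tau_{\pi(x)}\pi$. So $\pi$ maps each orbit $O$ onto an orbit, and the fibres of $\pi|_O$ all have the same size. Suppose that $\pi$ is injective on every orbit. The points compared on the right of \eqref{sim} lie in the orbit of $z$, so $\sim_2$ equals $\sim_1$. Then $\sim_j$ equals $\sim_1$ for all $j\ge1$, and so $\sim_1$ is universal. Hence all orbits are singletons and $X$ is trivial, a contradiction.
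\end{proof}

A \emph{skew brace} \cite{Ru,GV} is a set $B$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. Addition need not be commutative. Put
\[
\lambda_a(b)=-a+a\circ b,\qquad \rho_a(b)=a\circ b-a,\qquad \kappa_a(b)=a+b-a .
\]
Then $\rho_a=\kappa_a\lambda_a$, and $\lambda,\rho$ are actions of $(B,\circ)$ by automorphisms of $(B,+)$. There is a solution $r_B(a,b)=(\lambda_a(b),\tau_b(a))$, defined by $\lambda_a(b)\circ\tau_b(a)=a\circ b$, and $\tau$ is a right action of $(B,\circ)$. The definitions give
\begin{equation}\label{tau}
\tau_b(a)=\rho_{\lambda_a(b)}^{-1}(a).
\end{equation}
Hence the orbits of $(B,r_B)$ are those of the group generated by all $\lambda_a$ and $\rho_a$. Reversing the addition gives a skew brace $B^{\op}$ in which $\lambda$ and $\rho$ are interchanged. By \eqref{tau}, $r_{B^{\op}}=r_B^{-1}$.

We use the following standard fact; see \cite[Theorem 3.11]{Ba} and \cite[Section 1]{CJKVV}.

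\begin{quote}
For every solution $(X,r)$, the group $\G(X,r)$ is the group $(B,\circ)$ of a skew brace $B$ such that $\pi\colon x\mapsto(\sigma_x,\tau_x^{-1})$ is a homomorphism of solutions $(X,r)\to(B,r_B)$. If $r$ is involutive, then $(B,+)$ is abelian.
\end{quote}

The set $Y=\pi(X)$ is a copy of $\Ret X$ and generates $(B,\circ)$. Therefore $\pi$ maps each orbit of $X$ onto an orbit of $B$.

\section{A commutative ring attached to the solution}\label{secring}

In Sections~\ref{secring}--\ref{secB}, $X$ is a solution with abelian permutation group, and $B$, $Y$, $\pi$ are as above. Since $\circ$ is commutative,
\[
a*b:=-a+a\circ b-b=\lambda_a(b)-b=-a+\rho_b(a).
\]
Passing to $B^{\op}$ replaces $a*b$ by $b*a$. The last two expressions for $a*b$ give
\begin{align}
a*(b+c)&=a*b+\kappa_b(a*c), & (a+b)*c&=\kappa_b^{-1}(a*c)+b*c,\label{add}\\
(a\circ b)*c&=\lambda_a(b*c)+a*c, & a*(b\circ c)&=a*b+\rho_b(a*c),\label{circ}\\
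a*\lambda_b(c)&=\lambda_b(a*c), & \rho_b(a)*c&=\rho_b(a*c).\label{equiv}
\end{align}
Let $M$ be the additive subgroup generated by all $a*b$. It is normal in $(B,+)$ by \eqref{add}, and it is invariant under $\lambda$ and $\rho$ by \eqref{equiv}. Modulo $M$ we have $a+b\equiv a\circ b\equiv b+a$ and $\lambda_a(b)\equiv b\equiv\rho_a(b)$.

The group $(M,+)$ is abelian. This is due to Nasybullov \cite[Lemma 4.5]{Na}. Indeed, expanding $(a+b)\circ(c+d)$ in the two possible orders gives
\[
a\circ c+c*b+a*d+b\circ d=a\circ c+a*d+c*b+b\circ d .
\]
It follows that $\kappa_b|_M$ depends only on the class of $b$ modulo $M$. So the maps $\kappa_b|_M$ commute with each other. They also commute with the $\lambda_a|_M$, because $\lambda_a\kappa_b\lambda_a^{-1}=\kappa_{\lambda_a(b)}$. Therefore the restrictions to $M$ of all $\lambda_a,\rho_a,\kappa_a$ generate a \emph{commutative} unital subring $E$ of $\operatorname{End}(M,+)$.

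Define $L_a=\lambda_a|_M-1$ and $R_a=\rho_a|_M-1$ in $E$. Thus $L_an=a*n$ and $R_an=n*a$ for $n\in M$. By \eqref{add},
\begin{equation}\label{shift}
a*(n+b)=L_an+a*b,\qquad (n+b)*a=\kappa_b^{-1}R_an+b*a\qquad(n\in M).
\end{equation}

\begin{lemma}\label{ring}
For all $a,b,c\in B$ the following hold.
\begin{enumerate}
\item[(a)] $L_a(b*c)=L_b(a*c)$ and $R_b(a*c)=R_c(a*b)$.
\item[(b)] $L_{a*b}=L_aR_b$.
\item[(c)] For $n\in M$, the element $L_n$ lies in every maximal ideal of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{circ}, $(a\circ b)*c=L_a(b*c)+b*c+a*c$, and the left side is symmetric in $a,b$. The second identity follows in the same way.

(b) For $n\in M$, part (a) gives $(a*b)*n=R_n(a*b)=R_b(a*n)=R_bL_an$.

(c) Since $L_nn'=R_{n'}n$ for $n,n'\in M$ and $E$ is commutative, the map $n\mapsto L_n$ is $E$-linear. So its image is an ideal of $E$. Every $1+L_n=\lambda_n|_M$ is a unit of $E$, so this ideal lies in the Jacobson radical.
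\end{proof}

The identities in (a) are those that define bicommutative algebras, and that analogy guides the arguments below.

Let $J$ be the ideal of $E$ generated by the $L_y$ and $R_y$ with $y\in Y$. Since $Y$ generates $(B,\circ)$, the ideal $J$ contains $L_a$ and $R_a$ for all $a\in B$. For the same reason, \eqref{circ} shows that the elements $y*z$ with $y,z\in Y$ generate $M$ as an $E$-module. Put
\[
B_1=B,\qquad B_j=J^{j-2}M\quad(j\ge2).
\]
These are normal subgroups of $(B,+)$, invariant under $\lambda$ and $\rho$.

\begin{lemma}\label{level}
If $B_k=0$, then $\mpl X\le k$.
\end{lemma}

\begin{proof}
Suppose $a\equiv a'$ modulo $B_j$. Then $a*b\equiv a'*b$ and $b*a\equiv b*a'$ modulo $B_{j+1}$ for all $b$. This is clear for $j=1$, and it follows from \eqref{shift} for $j\ge2$. So the automorphisms of $(B,+)/B_{j+1}$ induced by $\lambda_a$ and $\rho_a$ depend only on $a$ modulo $B_j$. Since $\lambda_b(a)\equiv\lambda_b(a')$ modulo $B_j$, formula \eqref{tau} also gives $\tau_a(b)\equiv\tau_{a'}(b)$ modulo $B_{j+1}$.

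Now \eqref{sim} and induction on $i=1,\dots,k$ show that $\pi(x)\equiv\pi(x')$ modulo $B_{k+1-i}$ implies $x\sim_ix'$. The case $i=1$ holds because $B_k=0$. The case $i=k$ says that $\sim_k$ is universal.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The solutions $(F,r_t^{\pm1})$ are not multipermutation solutions, so (i) and (ii) exclude each other.

Suppose that (i) fails. The ring $E$ is finite and commutative. If all $L_y,R_y$ with $y\in Y$ were nilpotent, then $J$ would be nilpotent, contrary to Lemma~\ref{level}. We treat the case where some $L_y$ is not nilpotent. If instead some $R_y$ is not nilpotent, the same argument in $B^{\op}$ gives a homomorphism onto $(F,r_t^{-1})$.

In a finite commutative ring the Jacobson radical is nilpotent. So there is a maximal ideal $\mathfrak m$ of $E$ with $L_y\notin\mathfrak m$. Let $F=E/\mathfrak m$, and let $t\in F$ be the image of the unit $\lambda_y|_M=1+L_y$. Then $t\ne0,1$. By Lemma~\ref{ring}(b),(c) we have $L_yR_b\in\mathfrak m$, and hence
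\begin{equation}\label{rhoone}
\rho_b|_M\equiv1\pmod{\mathfrak m}\qquad\text{for all }b\in B.
\end{equation}
Let $\Omega\subseteq Y$ be the orbit of $y$. Each $u\in\Omega$ has the form $n+y$ with $n\in M$. By \eqref{add}, $L_u=\kappa_y^{-1}L_n+L_y$. So by Lemma~\ref{ring}(c), the image of $\lambda_u|_M$ in $F$ is $t$.

The $E$-module $M$ is finite and faithful, so $\mathfrak mM\ne M$ by Nakayama's lemma. Choose an $E$-linear surjection $\varphi\colon M\to F$ and define
\[
f\colon B\to F,\qquad f(b)=\varphi(y*b).
\]
By \eqref{circ} and \eqref{rhoone}, $f(b\circ c)=f(b)+f(c)$. Let $u,v\in\Omega$. By \eqref{equiv}, $f(\lambda_u(v))=tf(v)$. Applying $f$ to $\lambda_u(v)\circ\tau_v(u)=u\circ v$ then gives
\[
f(\tau_v(u))=f(u)+(1-t)f(v).
\]
So $f|_\Omega$ is a homomorphism of solutions into $(F,r_t)$.

For $n\in M$, the element $\rho_n(y)=y+L_yn$ lies in $\Omega$, and \eqref{add} gives
\[
f(\rho_n(y))=f(y)+\varphi(\kappa_yL_y^2n).
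\]
Since $\kappa_yL_y^2\notin\mathfrak m$, these values cover $F$. Finally, $\Omega$ is the image under $\pi$ of an orbit of $X$. This proves (ii). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
In each case $\G(X,r)$ is abelian. For (b) this uses the isomorphism $\G(X,r)\cong\langle(\sigma_x,\hat\sigma_x):x\in X\rangle$ from \cite[Section 1]{CJKVV}. Each hypothesis passes to orbits and to homomorphic images, so it suffices to show that it fails for $r_t^{\pm1}$. The first coordinate of $r_t^2(1,1)$ is $1-(1-t)^2\ne1$, so (a) fails. Multiplication by $t^{\pm1}$ commutes with no non-zero translation of $F$, so (b) and (c) fail.
\end{proof}

\section{Theorem~\ref{B}: the bounds}\label{secB}

Now assume also that $X$ is square-free. Then $y*y=0$ for all $y\in Y$. Let $M_y$ be the $E$-submodule of $M$ generated by all $a*y$ and $y*a$ with $a\in B$.

\begin{lemma}\label{sf}
Let $y\in Y$.
\begin{enumerate}
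\item[(a)] $L_yM_y=R_yM_y=0$.
\item[(b)] If $y'$ lies in the orbit of $y$, then $M_{y'}=M_y$ and $y*y'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{ring}(a), $L_y(a*y)=L_a(y*y)=0$. Next let $u=\lambda_a(y)=a*y+y$, which lies in $Y$. By \eqref{equiv}, $\lambda_a(u*y)=u*u=0$. So \eqref{shift} gives
\[
0=u*y=\kappa_y^{-1}R_y(a*y),
\]
and $R_y(a*y)=0$. The same two statements for $B^{\op}$ are $R_y(y*a)=0$ and $L_y(y*a)=0$.

(b) First let $y'=\lambda_a(y)=a*y+y$ or $y'=\rho_a(y)=\kappa_y(y*a)+y$. Then $y'\in M_y+y$, and \eqref{shift} gives $M_{y'}\subseteq M_y$. The step from $y$ to $y'$ can be reversed, so $M_{y'}=M_y$. By iteration, every $y'$ in the orbit satisfies $M_{y'}=M_y$ and $y'=n+y$ with $n\in M_y$. Then $y*y'=L_yn+y*y=0$.
\end{proof}

\subsection*{Monomials and the orbit bound}

Take elements $y_1,\dots,y_p,z_1,\dots,z_q$ of $Y$, called \emph{letters}, where $p,q\ge1$. Write $[p]=\{1,\dots,p\}$. For non-empty $S\subseteq[p]$ and $T\subseteq[q]$, choose $i_0\in S$ and $j_0\in T$ and put
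\[
w(S,T)=\Bigl(\prod_{i\in S\setminus\{i_0\}}L_{y_i}\prod_{j\in T\setminus\{j_0\}}R_{z_j}\Bigr)(y_{i_0}*z_{j_0}).
\]
By Lemma~\ref{ring}(a), this does not depend on $i_0$ and $j_0$. Choosing them suitably and using Lemma~\ref{sf}(a), we get
\begin{equation}\label{mult}
L_{y_i}w(S,T)=\begin{cases}0,&i\in S,\\ w(S\cup\{i\},T),&i\notin S,\end{cases}
\qquad
R_{z_j}w(S,T)=\begin{cases}0,&j\in T,\\ w(S,T\cup\{j\}),&j\notin T.\end{cases}
\end{equation}

For $k\ge2$, the $E$-module $B_k$ is generated by the monomials $w=w([p],[q])$ with $p+q=k$, over all choices of letters. We claim that $w=0$ if two of its letters lie in the same orbit. If these are $y_i$ and $z_j$, take $i_0=i$, $j_0=j$ and use $y_i*z_j=0$. If they are $y_i$ and $y_{i'}$, take $i_0=i$ and use $L_{y_{i'}}M_{y_i}=0$. Both facts come from Lemma~\ref{sf}. The case of $z_j$ and $z_{j'}$ is symmetric.

If $X$ has $d$ orbits, then $Y$ has at most $d$ orbits, so $B_{d+1}=0$. Lemma~\ref{level} gives $\mpl X\le d+1$, which is the bound in Theorem~\ref{B}(i).

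\subsection*{The lower bound in (ii)}

Let $X$ be finite of level $m\ge3$, and put $k=m-1$. By Lemma~\ref{level}, $B_k\ne0$. Fix letters with $p+q=k$ and $w=w([p],[q])\ne0$. They lie in $k$ distinct orbits of $Y$.

\begin{lemma}\label{indep}
The sums $\sum_{(S,T)\in\mathcal F}w(S,T)$ are pairwise distinct as $\mathcal F$ runs over all sets of pairs $(S,T)$ of non-empty subsets $S\subseteq[p]$, $T\subseteq[q]$.
\end{lemma}

\begin{proof}
Otherwise $\sum\varepsilon(S,T)w(S,T)=0$ with coefficients in $\{0,1,-1\}$, not all zero. Among the pairs with non-zero coefficient, choose $(S_0,T_0)$ with $|S_0|+|T_0|$ minimal. Apply $\prod_{i\notin S_0}L_{y_i}\prod_{j\notin T_0}R_{z_j}$. By \eqref{mult} all other terms vanish, and we get $\pm w=0$, a contradiction.
\end{proof}

\begin{lemma}\label{orbitsize}
Put $e(p,q)=p+(2^p-1)(2^{q-1}-1)$. The orbit of each $z_j$ has at least $2^{e(p,q)}$ elements. The orbit of each $y_i$ has at least $2^{e(q,p)}$ elements.
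\end{lemma}

\begin{proof}
By symmetry it suffices to treat $z_j$. Its orbit contains $\lambda_b(z_j)=b*z_j+z_j$ for all $b\in B$, so we count the values of $b*z_j$.

For $P\subseteq[p]$, let $a_P$ be the $\circ$-product of the $y_i$ with $i\in P$. By \eqref{circ} and induction on $|P|$,
\[
a_P*z_j=\sum_{\emptyset\ne S\subseteq P}w(S,\{j\}).
\]
Let $\mathcal F$ be any set of pairs $(S,T)$ with $\emptyset\ne S\subseteq[p]$ and $\emptyset\ne T\subseteq[q]\setminus\{j\}$. Put $n=\sum_{(S,T)\in\mathcal F}w(S,T)$. By \eqref{add},
\[
(a_P+n)*z_j=\sum_{\emptyset\ne S\subseteq P}w(S,\{j\})+\sum_{(S,T)\in\mathcal F}w(S,T\cup\{j\}).
\]
There are $2^{e(p,q)}$ choices of $(P,\mathcal F)$. By Lemma~\ref{indep} they give distinct values.
\end{proof}

So the $k$ orbits of the letters together contain at least $p\,2^{e(q,p)}+q\,2^{e(p,q)}$ points. We claim that
\begin{equation}\label{opt}
p\,2^{e(q,p)}+q\,2^{e(p,q)}\ \ge\ (k-1)\,2^{2^{k-2}}+2^{k-1}=A_m-2 .
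\end{equation}
We may assume $p\ge q$. If $q=1$, equality holds. Let $q\ge2$. If $p=2$, then $k=4$ and $e(q,p)=5>2^{k-2}$. If $p\ge3$, then
\[
e(q,p)>(2^q-1)(2^{p-1}-1)\ge\tfrac9{16}\,2^{k-1}>2^{k-2}.
\]
In both cases $p\,2^{e(q,p)}\ge2p\,2^{2^{k-2}}\ge k\,2^{2^{k-2}}$. Since $2^{k-2}\ge k-1$, this proves \eqref{opt}.

It remains to find two more points. Choose orbits $O_1,\dots,O_k$ of $X$ that map onto the orbits of the letters. By Lemma~\ref{halve}, some orbit $O$ satisfies $|O|\ge2|\pi(O)|$. If $O$ is none of the $O_i$, it supplies at least two further points. If $O=O_i$, then $|O_i|\ge|\pi(O_i)|+2$, because $|\pi(O_i)|\ge2$ by Lemma~\ref{orbitsize}. In either case
\begin{equation}\label{plus2}
|X|\ge2+\sum_{i=1}^k|\pi(O_i)| .
\end{equation}
Thus $|X|\ge A_m$.

\subsection*{The lower bound in (iii)}

Suppose in addition that $r$ is involutive. Then $(B,+)$ is abelian, so $*$ is commutative. It is biadditive by \eqref{add} and associative by Lemma~\ref{ring}(a). So $(B,+,*)$ is a commutative ring, as in \cite{Ru,CJO14}.

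Rename the letters $u_1,\dots,u_k$. Each has square zero, and their product is $w\ne0$. For $\emptyset\ne S\subseteq[k]$, let $u_S$ be the product of the $u_i$ with $i\in S$. Multiplying by a complementary product, as in Lemma~\ref{indep}, shows that different sets of the $u_S$ have different sums.

Fix $i$, and let $b$ run over the sums of sets of elements $u_S$ with $i\notin S$. There are $2^{2^{k-1}-1}$ such sums, and the elements $\lambda_b(u_i)=b*u_i+u_i$ are distinct. So the orbit of each letter has at least $2^{2^{k-1}-1}$ elements. By \eqref{plus2}, $|X|\ge k\,2^{2^{k-1}-1}+2=I_m$.

\section{Theorem~\ref{B}: the extremal solutions}

\begin{lemma}\label{two}
Let $(Z,r)$ be a square-free solution with abelian permutation group. Let $\chi\colon Z\to\F_2$ satisfy
\begin{equation}\label{chi}
\chi(\sigma_u(v))+\chi(\tau_v(u))=\chi(u)+\chi(v)\qquad(u,v\in Z).
\end{equation}
Extend $r$ to $Z^\chi=Z\sqcup\F_2$ by
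\[
r(u,\varepsilon)=(\varepsilon+\chi(u),u),\qquad r(\varepsilon,u)=(u,\varepsilon+\chi(u)),\qquad r(\varepsilon,\delta)=(\delta,\varepsilon)
\]
for $u\in Z$ and $\varepsilon,\delta\in\F_2$. Then $Z^\chi$ is a square-free solution with abelian permutation group, and it is involutive if $Z$ is. If $\chi(u)\ne\chi(v)$, then $u\not\sim_1v$ in $Z^\chi$.
\end{lemma}

\begin{proof}
Only the braid relation is not immediate. On a triple with exactly one entry in $\F_2$, it reduces to \eqref{chi}, in each of the three positions. On a triple with exactly one entry $u\in Z$, both sides reverse the triple and add $\chi(u)$ to the other two entries. On $\F_2^3$, both sides reverse the triple.
\end{proof}

Let $H$ be an elementary abelian $2$-group with basis $h_1,\dots,h_k$, where $k\ge1$. Put
\[
\Lambda=\F_2[H],\qquad \xi_i=1+h_i,\qquad \omega=\xi_1\cdots\xi_k=\sum_{h\in H}h .
\]
Then $\Lambda=\F_2[\xi_1,\dots,\xi_k]/(\xi_1^2,\dots,\xi_k^2)$. Every element of its maximal ideal $\mathfrak n$ has square zero, so the unit group $U=1+\mathfrak n$ is elementary abelian. Also $|\xi_i\Lambda|=2^{2^{k-1}}$ and $|\xi_iU|=2^{2^{k-1}-1}$.

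The sequences $A_m$ and $I_m$ are strictly increasing. By the bounds already proved, it therefore suffices in (ii) and (iii) to construct solutions of the stated size and of level \emph{at least} $m$.

\subsection*{Sharpness in (iii)}

Take $k=m-1\ge2$. Following Rump \cite{Ru}, regard $\mathfrak n$ as a brace with $a\circ b=a+b+ab$. Its solution is
\[
r(a,b)=\bigl((1+a)b,\ (1+b)a\bigr).
\]
This solution is involutive and square-free, and its permutation group is abelian. The disjoint union $Z=\bigcup_i\xi_iU$ is a subsolution. Choose a homomorphism $\psi\colon U\to(\F_2,+)$ with $\psi(1+\omega)=1$, and put $\chi(a)=\psi(1+a)$. Then \eqref{chi} holds, because $r$ preserves $\circ$-products. We have $|Z^\chi|=I_m$.

Suppose that $\sim_k$ is universal on $Z^\chi$. Then $\xi_1$ is $\sim_k$-equivalent to an added point, whose $\sigma$ is the identity. By \eqref{sim} with $z=\xi_2$, we get $\xi_2+\xi_1\xi_2\sim_{k-1}\xi_2$. Continuing with $z=\xi_3,\dots,\xi_k$, we obtain elements $a_j,a_j'\in\xi_jU$ with
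\[
a_j\sim_{k+1-j}a_j',\qquad a_j+a_j'=\xi_1\cdots\xi_j\qquad(2\le j\le k).
\]
But $1+a_k'=(1+a_k)(1+\omega)$, so $\chi(a_k)\ne\chi(a_k')$. This contradicts $a_k\sim_1a_k'$. Hence the level is at least $k+1=m$.

\subsection*{Sharpness in (ii)}

Take $k=m-2\ge1$. On $H\times\Lambda$ consider the coloured version of the Burau solution,
\[
r\bigl((g,a),(h,b)\bigr)=\bigl((h,gb),\ (g,a+(1+g)b)\bigr).
\]
The maps $r$, $\sigma_x$ and $\tau_x$ are bijective. Both sides of the braid relation send $((f,a),(g,b),(h,c))$ to
\[
\bigl((h,fgc),\ (g,fb+f(1+g)c),\ (f,a+(1+f)(b+c))\bigr).
\]
The $\sigma$'s are multiplications, and the $\tau$'s are translations on each set $\{g\}\times\Lambda$. So the permutation group is abelian. The set
\[
Z=(\{1\}\times H)\ \cup\ \bigcup_{i=1}^k\bigl(\{h_i\}\times\xi_i\Lambda\bigr)
\]
is a subsolution. It is square-free because $ga=a$ for all $(g,a)\in Z$. Let $\chi(g,a)$ be the coefficient of $1$ in $a$ with respect to the basis $H$. Then \eqref{chi} holds, because $r$ preserves the sum of the second coordinates. We have $|Z^\chi|=2^k+k\,2^{2^{k-1}}+2=A_m$.

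Suppose that $\sim_{k+1}$ is universal. Then $(1,1)\sim_{k+1}(h_1,0)$. Since $\tau_{(h,b)}(h_j,0)=(h_j,\xi_jb)$, repeated use of \eqref{sim} gives
\begin{equation}\label{chain}
(h_j,\xi_1\cdots\xi_j)\sim_{k+1-j}(h_j,0)\qquad(1\le j\le k).
\end{equation}
For $j=k$ this is impossible, since $\chi(h_k,\omega)=1$ and $\chi(h_k,0)=0$. Hence the level is at least $k+2=m$.

\subsection*{Sharpness in (i)}

Take $k=d-1\ge1$ and the same $Z$ as in (ii). Instead of adding two points, we double the orbit $\{1\}\times H$. Define a bilinear form $\beta$ on $\Lambda$ by $\beta(g,g)=0$ and $\beta(g,h)=1$ for distinct $g,h\in H$. It is $H$-invariant, and $\beta(g,\omega)=1$ for all $g\in H$. Put $\beta_1=\beta$, and put $\beta_g=0$ for $g\ne1$. On
\[
\widehat Z=(\{1\}\times H\times\F_2)\ \cup\ \bigcup_{i=1}^k\bigl(\{h_i\}\times\xi_i\Lambda\times\{0\}\bigr)
\]
define
\[
r\bigl((g,a,\varepsilon),(h,b,\delta)\bigr)=\bigl((h,gb,\delta),\ (g,a+(1+g)b,\varepsilon+\beta_g(a,b))\bigr).
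\]

The braid relation has to be checked only on the new coordinates. Take a triple lying over $((f,a),(g,b),(h,c))$, and follow its three entries through the two sides.
\begin{itemize}
\item The new coordinate of the first entry changes only if $f=1$. The two increments are then $\beta(a,b)+\beta(a,c)$ and $\beta(a,gc)+\beta(a,b+(1+g)c)$, which are equal.
\item That of the second entry changes only if $g=1$. The two increments are then $\beta(fb,fc)$ and $\beta(b,c)$, which are equal.
\item That of the third entry does not change.
\end{itemize}
So $\widehat Z$ is a solution. It is square-free since $\beta(a,a)=0$ for $a\in H$. Its $\sigma$'s commute with each other, and so do its $\tau$'s.

The orbits are the $k+1=d$ sets in the definition of $\widehat Z$. Indeed, the maps $\tau_{(1,h,0)}$ translate $\xi_i\Lambda$ by the elements $\xi_ih$, which span it. On $\{1\}\times H\times\F_2$, the $\sigma$'s are transitive on $H$, and $\tau_{(h_k,\omega,0)}$ changes the last coordinate.

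If $\sim_{k+1}$ were universal, the argument for \eqref{chain} would give $(h_k,\omega,0)\sim_1(h_k,0,0)$. But $\tau_{(h_k,0,0)}$ is the identity and $\tau_{(h_k,\omega,0)}$ is not. So the level is $k+2=d+1$. This completes the proof of Theorem~\ref{B}. \qed

\section{Proof of Theorem~\ref{C}}\label{secC}

\subsection*{The inequality}

For a finite solution put $\Phi(X)=\sum_O\lfloor\log_2|O|\rfloor$, where $O$ runs over the orbits. Since $2j\le2^j$ for all integers $j\ge0$, we have $\Phi(X)\le|X|/2$.

Let $\mpl X=m$. Trivial solutions have level at most $1$, so $\Ret^jX$ is non-trivial for $0\le j\le m-2$. By Lemma~\ref{halve}, each of these $m-1$ retractions lowers $\Phi$ by at least $1$. Hence $m-1\le\Phi(X)\le|X|/2$.

\subsection*{The construction}

We use the four-point blocks that appear in the irretractable solutions of Vendramin \cite{Ve} and of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO}. We join them in a cycle and make one link constant, so that each retraction halves exactly one block.

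Let $m\ge4$, $N=m-1$ and $k=\lceil N/2\rceil\ge2$. Let $X=X_1\sqcup\dots\sqcup X_k$, with indices taken modulo $k$. Each block $X_i$ is a copy of $\F_2^2$, except that $X_k$ is a copy of $\F_2$ when $N$ is odd. In that case the second coordinate on $X_k$ is omitted from all formulas. Thus $|X|=2N=2m-2$.

For $a\in\F_2$, define permutations $f_{i,a}$ and $T_i$ that fix every point outside $X_i$ and act on $X_i$ by
\[
f_{i,a}(c,d)=(c,\ d+c+a),\qquad T_i(c,d)=(c+1,\ d).
\]
They all square to the identity. Any two $f$'s commute, any two $T$'s commute, and maps belonging to different blocks commute. Also
\begin{equation}\label{Tf}
T_i^{\varepsilon}f_{i,a+\varepsilon}=f_{i,a}T_i^{\varepsilon}\qquad(\varepsilon\in\F_2).
\end{equation}
For $x=(a,b)\in X_i$ put
\[
\sigma_x=f_{i,a}\,T_{i+1}^{\eta(x)},\qquad
\eta(x)=\begin{cases}b,&i<k,\\ 1,&i=k.\end{cases}
\]
Then $\sigma_x^2=\mathrm{id}$ and $\sigma_x(x)=x$.

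We use a standard criterion \cite[Section 3]{CJO14}. For permutations $\sigma_x$ of a finite set, the map $r(x,y)=(\sigma_x(y),\sigma^{-1}_{\sigma_x(y)}(x))$ is an involutive solution if and only if $\sigma_x\sigma_{\sigma_x^{-1}(y)}$ is symmetric in $x$ and $y$.

Let $x=(a,b)\in X_i$ and $y=(c,d)\in X_j$. If $i=j$, then $\sigma_x(y)=(c,d+c+a)$, and
\[
\sigma_x\sigma_{\sigma_x(y)}=\begin{cases}f_{i,a}f_{i,c}\,T_{i+1}^{\,a+b+c+d},&i<k,\\ f_{i,a}f_{i,c},&i=k.\end{cases}
\]
If $i\ne j$, then $\sigma_x(y)=(c+\varepsilon,d)$, where $\varepsilon=\eta(x)$ if $j\equiv i+1$ and $\varepsilon=0$ otherwise. So $\eta(\sigma_x(y))=\eta(y)$, and \eqref{Tf} gives
\[
\sigma_x\sigma_{\sigma_x(y)}=f_{i,a}T_{i+1}^{\eta(x)}f_{j,c+\varepsilon}T_{j+1}^{\eta(y)}
=f_{i,a}f_{j,c}\,T_{i+1}^{\eta(x)}T_{j+1}^{\eta(y)} .
\]
These expressions are symmetric in $x$ and $y$. So $(X,r)$ is an involutive square-free solution. In both cases $\sigma_{\sigma_x(y)}$ and $\sigma_y$ agree on $X_i$, so $\tau_y=\sigma_y$.

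\subsection*{The level}

Number the coordinates of $X_i$ as $2i-1$ and $2i$, so that the coordinates in use are $1,\dots,N$. Let $x,x'$ lie in the same block. The definition of $\sigma_x$ shows two things.
\begin{itemize}
\item The points $\sigma_x(z)$ and $\sigma_{x'}(z)$ never differ in coordinate $1$.
\item For $1\le\ell<N$, they differ in coordinate $\ell+1$ for some $z$ if and only if $x$ and $x'$ have a coordinate numbered $\ell$ and differ in it.
\end{itemize}
By \eqref{sim} and induction on $j=0,\dots,N$, two points of the same block are therefore $\sim_j$-equivalent if and only if they agree in all their coordinates numbered at most $N-j$.

In particular each block lies in a single $\sim_N$-class. The blocks are invariant, so $\sim_{N+1}$ is universal. On the other hand, take $x\in X_k$ and $z\in X_1$. Then $\sigma_x(z)$ and $\sigma_z(z)=z$ differ in coordinate $1$, so they are not $\sim_{N-1}$-equivalent. Hence $x\not\sim_Nz$. The level is therefore exactly $N+1=m$. \qed

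\end{document}
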